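\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\SSA}{\textsf{SSA}\xspace}
\newcommand{\SLCP}{\textsf{SLCP}\xspace}
\def\dd{\mathinner{.\,.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Sparse Suffix and LCP Array: The Optimal Time-Space Trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparse suffix sorting asks for the lexicographic order of $b$ chosen suffixes of a string of length $n$. When the input is read-only and the output is write-only, the known linear-time algorithms use $\Theta(b)$ machine words. We determine how fast the problem can be solved in less space. For any $s\in[\log^2 n,n]$, given the $b$ positions in increasing order, we write the sparse suffix and LCP arrays from left to right using $\cO(s)$ words and
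\[
\cO\left(n+\frac{bn}{s\log\big(2+\frac{n}{s\log n}\big)}\right)
\]
expected time. The output is correct with high probability. We prove a matching lower bound for all $b$ and $s$. In particular, for $\log^3 n\le b\le n^{1-\varepsilon}$, a working space of $\Theta(b)$ \emph{bits} is necessary and sufficient for linear time, and here the positions may be given in any order. For $b\le\sqrt n$, the lower bound also holds for algorithms that fill the output cells in an arbitrary order.
\end{abstract}

\section{Introduction}

We are given a string $T=T[1\dd n]$ and a set $\cB\subseteq[1,n]$ of $b\ge2$ positions. The \emph{sparse suffix array} \SSA lists the positions of $\cB$ according to the lexicographic order of the suffixes that start there. The \emph{sparse LCP array} \SLCP has $\SLCP[1]=0$, and each further entry $\SLCP[i]$ is the length of the longest common prefix (LCP) of the suffixes at $\SSA[i-1]$ and $\SSA[i]$. Together, the two arrays describe the sparse suffix tree of K\"arkk\"ainen and Ukkonen~\cite{KU96}. The difficulty is to compute them without the $\Theta(n)$ words taken by a full suffix array. For a read-only string, the main results are as follows.

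\begin{itemize}
\item K\"arkk\"ainen et al.~\cite{KSB06} obtained $\cO(n^2/s)$ deterministic time with $\cO(s)$ words, for $s\in[b,n]$.
\item Bille et al.~\cite{BFG16} obtained $\cO(n\log^2b)$ time with $\cO(b)$ words. I et al.~\cite{IKK14} obtained $\cO(n+(bn/s)\log s)$ time with $\cO(s)$ words, for $s\in[b,n]$. Both algorithms are Monte Carlo.
\item Gawrychowski and Kociumaka~\cite{GK17} reached $\cO(n)$ time with $\cO(b)$ words by a Monte Carlo algorithm. Birenzwige et al.~\cite{BGP20} did so by a Las Vegas algorithm, for $b=\Omega(\log^2n)$.
\item Kosolobov and Sivukhin~\cite{KS24} obtained $\cO(n\log_bn)$ deterministic time with $\cO(b)$ words, for $b=\Omega(\log^2n)$.
\item Ayad et al.~\cite{ALPV} treat the output arrays as write-only and count the remaining words exactly. Their main theorem gives a Monte Carlo algorithm with $\cO(n+(bn/s)\log s)$ time and $s+7b+o(b)$ words, for $s\in[b,n]$. On instances with few long common prefixes they obtain $\cO(n)$ time with $8b+o(b)$ words.
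\end{itemize}

Other algorithms save space by temporarily overwriting the string~\cite{FIK20,Pre21} or by using the output array as read-write memory~\cite{LLH,Pre21}. Neither is allowed in the model of~\cite{ALPV}.

\paragraph{Motivation.}
All the algorithms in the list use $\Omega(b)$ words, which is usually regarded as optimal because it is the size of the output. This argument does not apply to write-only output, for example when the arrays are streamed to disk. For ordinary sorting, the cost of working in less space than the output is a classical subject~\cite{BC82,Bea91,PR98}. We ask the same questions for suffixes. How little space suffices for linear time, and what is the best time when there is even less?

\paragraph{Our Results.}
We work in the word RAM with $\Theta(\log n)$-bit words and access to random words. The alphabet is $\{1,\ldots,\sigma\}$ with $\sigma=n^{\cO(1)}$, and one access to $T$ returns one letter. As in~\cite{ALPV}, the string $T$ and an array $A$ holding $\cB$ are read-only, \SSA and \SLCP are write-only, and all other memory is counted. Let
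\[
\Lambda(s)=\log\Big(2+\frac{n}{s\log n}\Big).
\]
\begin{enumerate}
\item For any $s\in[\log^2n,n]$, we write \SSA and \SLCP from left to right in $\cO(n+bn/(s\Lambda(s)))$ expected time using $\cO(s)$ words (Theorem~\ref{thm:main}). The output is correct with high probability, that is, with probability at least $1-n^{-c}$ for any chosen constant $c$. Hence $\cO(b/\Lambda(b)+\log^2n)$ words suffice for linear time (Corollary~\ref{cor:linear}). For $\log^3n\le b\le n^{1-\varepsilon}$, where $\varepsilon>0$ is constant, this is $\cO(b)$ bits, a factor $\Theta(\log n)$ less than in~\cite{ALPV,BGP20,GK17,KS24}.
\item For all $b$ and $s$, every algorithm that uses $\cO(s)$ words and writes \SSA from left to right needs $\Omega(n+bn/(s\Lambda(s)))$ expected time, even if it may err with probability $1/3$ (Theorem~\ref{thm:lower}). For $b\le\sqrt n$, the same holds if the cells of \SSA are written once each in any order (Theorem~\ref{thm:anyorder}).
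\end{enumerate}

Unlike the bounds of~\cite{ALPV}, our time bound is in expectation and our space bound has an unspecified constant. We make no claim of practicality. We also assume that $A$ is increasing. This assumption is not needed for the linear-time result, nor for any $s$ when $b\le\sqrt{n/\log n}$. Outside the stated ranges, we do not settle the complexity for unsorted $A$ or for an arbitrary order of writing.

Section~\ref{sec:prel} collects notation and tools. Section~\ref{sec:main} gives the algorithm, assuming an index that is constructed in Section~\ref{sec:index}. Section~\ref{sec:lower} proves the lower bounds.

\section{Preliminaries}\label{sec:prel}

Logarithms are binary, $n$ is sufficiently large, and $T[i\dd j)=T[i\dd j-1]$. We pad $T$ with distinct letters, setting $T[n+i]=-i$ and $T[1-i]=\sigma+i$ for $i\ge1$. We write $x\prec y$ if the suffix at $x$ is smaller than the suffix at $y$, and $\lcp(x,y)$ for the length of their LCP, with $\lcp(x,x)=\infty$. The padding does not change the output, and $n+1\prec x\prec0$ for all $x\in[1,n]$. For a power of two $u$, a \emph{window} of width $u$ is an integer interval $[iu,(i+1)u)$.

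\paragraph{Standard Tools.}
A nondecreasing sequence of at most $q$ integers from $[0,U]$ can be \emph{gap-coded} in $\cO(q\log(2+U/q))$ bits, by Elias codes of the differences, and read or written in constant time per element. Multikey quicksort with median pivots sorts $q$ strings of length $\ell$ in $\cO(q(\ell+\log q))$ time and $\cO(q)$ words~\cite{BS97}. If a string has shortest period $p$, then so does each of its fragments of length at least $2p$~\cite{FW65}. The occurrences of a pattern can be reported from left to right in linear time and $\cO(1)$ words~\cite{CP91}. By searching for the first half of a string in the string itself, we find its shortest period within the same bounds whenever that period is at most half the length.

\begin{lemma}\label{lem:known}
(a)~\cite{GK17} The sparse suffix and LCP arrays of any $q$ positions can be computed, correctly with high probability, in $\cO(n)$ time using $\cO(q)$ words.
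(b)~\cite{KS24} For $s\in[\sqrt n,n]$, a structure answering $\lcp$ queries in $\cO(n/s)$ time can be built in $\cO(n)$ time using $\cO(s)$ words.
\end{lemma}

To \emph{resolve} a set $Q$ of positions \emph{up to} $\mu$, where $\mu$ may be $\infty$, is to sort the strings $T[x\dd x+\mu)$ for $x\in Q$, compute the LCP values of neighbors, and build a linear-size range-minimum structure on them~\cite{BF00}. After that, $\min\{\lcp(x,y),\mu\}$ is available in constant time for $x,y\in Q$. Conversely, if these values are available in constant time, then merge sort resolves $Q$ in $\cO(|Q|\log n)$ time.

\paragraph{Blind Search.}
We use the following form of the search in a node of a string B-tree~\cite{FG99}.

\begin{lemma}\label{lem:blind}
Let $Z,Z_1,\ldots,Z_q$ be strings of equal, possibly infinite, length. Suppose that letters and the values $\lcp(Z_i,Z_j)$ are available in constant time. In $\cO(q)$ time we can find an index $i$ that maximizes $\lcp(Z,Z_i)$. For this $i$ and all $j$, we have $\lcp(Z,Z_j)=\min\{\lcp(Z,Z_i),\lcp(Z_i,Z_j)\}$.
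\end{lemma}
\begin{proof}
Given two distinct candidates $Z_i$ and $Z_j$, read $Z$ at the offset of their first mismatch. If $Z$ agrees with $Z_j$ there, then $Z_j$ is at least as good as $Z_i$. Otherwise $Z_i$ is at least as good as $Z_j$. So $q-1$ tests suffice. The formula holds because the minimum of the three LCP values among three strings is attained at least twice.
\end{proof}

\section{Main Algorithm}\label{sec:main}

\paragraph{Overview.}
As in blockwise suffix sorting~\cite{Kar07}, we cut the output into lexicographic ranges and scan the text for each of them. A range has $\cO(k)$ members, where $k=\Theta(s\Lambda(s))$, and we spend $\cO(n)$ amortized time on it. Since $k$ can be as large as the number of bits of memory, we cannot store even the positions of the members. We store approximations of them instead. We then halve the range repeatedly and refine the approximations as the sets shrink, so that recovering a member becomes geometrically cheaper. This use of increasing precision goes back to the priority queue of Pagter and Rauhe~\cite{PR98}.

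If $\Lambda(s)<8$, let $\lambda=1$. Otherwise, let $\lambda\ge2$ be the largest power of two not exceeding $\Lambda(s)/4$. Put $k=s\lambda$ and $R=\log\lambda$, let $t$ be the power of two in $[n/k,2n/k)$, and define
\[
u_d=t/2^d,\qquad L_d=2^dt,\qquad M_d=256L_d.
\]
We have $\lambda\le\log n$, $\lambda^2\le s$ and $L_R\le n$. If $\lambda\ge2$, then for all $d\le2R$,
\begin{equation}\label{eq:u}
u_d\ \ge\ \frac{n}{s\lambda^3}\ \ge\ \frac{2^{4\lambda}-2}{\lambda^3}\log n\ \ge\ 2^\lambda\log n .
\end{equation}
The next lemma is proved in Section~\ref{sec:index}.

\begin{lemma}\label{lem:index}
Let $\lambda\ge2$. In $\cO(n)$ expected time and $\cO(s)$ words we can build an index, correct with high probability, that supports the following operations within $\cO(s)$ words.
\begin{enumerate}
\item[(a)] Resolve a set $Q$ of $\cO(s)$ positions up to $\infty$ in $\cO(|Q|t)$ time.
\item[(b)] Given $d\le R$ and $x,y$ with $\lcp(x,y)\ge M_d$, compute $\lcp(x,y)$ in $\cO(u_d)$ time.
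\end{enumerate}
\end{lemma}

The algorithm first builds this index, or the structure of Lemma~\ref{lem:known}(b) if $\lambda=1$ (in which case $s=\Omega(n/\log n)$). In both cases an $\lcp$ query then takes $\cO(t)$ time.

\subsection{Classifying the Positions of a Window}

Finding the suffixes between two given ones is the string range matching problem~\cite{KKP14}. We solve it with a cost that is amortized over all ranges.

\begin{lemma}\label{lem:window}
Let $X\prec Y$ be positions and let $u\le t$ be a power of two. After $\cO(t)$-time preprocessing, we can go through any window $W$ of width $u$ from left to right, using $\cO(1)$ words, and assign one of $\cO(1)$ classes to any positions of $W$ that we choose. Two positions of $W$ in the same class either both lie outside $\{x:X\preceq x\preceq Y\}$, or compare in the same way with $X$ and in the same way with $Y$.

The time is $\cO(u)$ plus a \emph{charge} for each classified position. For fixed $x$ and $u$, the charges of $x$ over any ranges $X_1\prec Y_1\preceq X_2\prec Y_2\preceq\cdots$ sum to $\cO(u)$.
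\end{lemma}
\begin{proof}
Precompute $\ell=\min\{\lcp(X,Y),2u\}$. Pattern matching reports the occurrences of $T[X\dd X+\ell)$ that start in $W$ in $\cO(u)$ time. All other positions are outside the range and form one class.

For a position $x$, let $f(Z)=\min\{\lcp(x,Z),2u\}$, and define the charge as $|f(X)-f(Y)|$. Along the order $\prec$, the function $f$ is nondecreasing up to $x$ and nonincreasing afterwards. Hence the charges of $x$ sum to at most $4u$. If $x$ is an occurrence, then $\min\{f(X),f(Y)\}=\ell$. Comparing letters from offset $\ell$ therefore finds $f(X)$ and $f(Y)$ in time proportional to one plus the charge. For $Z\in\{X,Y\}$, the class of $x$ records whether $T[x\dd x+2u)$ is smaller than, equal to, or larger than $P=T[Z\dd Z+2u)$.

It remains to separate the occurrences of $P$. If $P$ has no period at most $u$, then at most one of them starts in $W$. Otherwise we precompute the shortest period $p$ of $P$ and $e=p+\lcp(Z,Z+p)\ge2u$. The occurrences that start in $W$ overlap by more than $p$ letters. So for all of them the period first breaks at the same position $E$, where $T[E]\ne T[E-p]$. Let $x$ be such an occurrence. If $E-x<e$, then $x$ compares with $Z$ as $T[E]$ does with $T[E-p]$. If $E-x>e$, then $x$ compares with $Z$ as $T[Z+e-p]$ does with $T[Z+e]$. Thus the outcome depends only on the sign of $x-(E-e)$.

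In $\cO(u)$ time, find the least $c\in W$ with $T[c+e]\ne T[c+e-p]$, taking $c=\min W$ if there is none. The class of $x$ also records the sign of $x-c$. If $E-e\notin W$, the outcome is the same for all occurrences. If $E-e\in W$, then $c=E-e$, because $\min W+e-p$ lies to the right of $W$ and hence inside the periodic fragment. In both cases the class determines the outcome.
\end{proof}

To \emph{scan} a range $(X,Y)$, we apply Lemma~\ref{lem:window} to all windows of width $t$, and test one position of each class in each window by two $\lcp$ queries. This lists the \emph{members} of the range, that is, the $x\in\cB$ with $X\prec x\prec Y$, in text order. It takes $\cO(n)$ time plus the charges.

\subsection{Cutting the Output into Ranges}

We call $\textsc{Visit}(n+1,0)$, where $\pi=1/\lceil\log n\rceil$ and $C$ is a large constant. Whenever a position is output, it is appended to \SSA, and one $\lcp$ query with the previous position gives its entry of \SLCP.

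\begin{algorithm}[H]\small
\caption{$\textsc{Visit}(X,Y)$}
\begin{algorithmic}[1]
\State Scan $(X,Y)$, classifying each $x\in\cB$ only with probability $\pi$ (using fresh coins)
\State During the scan, count the members found in $c$, and keep a uniformly random one in $Z$
\If{$c\le C\pi k$}
  \State $\textsc{Report}(X,Y)$ \Comment{Output all members in sorted order}
\Else
  \State $\textsc{Visit}(X,Z)$; output $Z$; $\textsc{Visit}(Z,Y)$
\EndIf
\end{algorithmic}
\end{algorithm}

Throughout, we stop the algorithm if it exceeds its space bound or $n^3$ steps. Failure events of probability $n^{-c}$ with $c\ge3$ then do not affect the expected time.

\begin{lemma}\label{lem:visit}
Apart from \textsc{Report}, the recursion takes $\cO(n+bt)$ expected time and $\cO(\log n)$ words. It makes $\cO(1+b/k)$ calls in expectation. With high probability, every range passed to \textsc{Report} has $\cO(k)$ members.
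\end{lemma}
\begin{proof}
Since $\pi k\ge\frac12\log n$, Chernoff bounds show that, with high probability, no range with at most $k$ members is split and every range with more than $2Ck$ members is split. Given $c>0$, the pivot $Z$ is uniform among all members, so the recursion is a truncated randomized quicksort. Its depth is $\cO(\log n)$ with high probability, and the expected number of its subproblems of size more than $k$ is $\cO(b/k)$.

The scans thus cost $\cO(n(1+b/k))=\cO(n+bt)$ plus the charges. The ranges at one depth are disjoint, and each charge is paid with probability $\pi$. By Lemma~\ref{lem:window}, the expected charges are $\cO(\pi bt)$ per depth and $\cO(bt)$ in total.
\end{proof}

\subsection{Sorting More Items than Fit in Memory}

Let $\lambda\ge2$. We describe the sorting procedure in a general form, because Section~\ref{sec:index} uses it too. Its input is a stream $V$ of \emph{items}, each consisting of $\cO(1)$ words that include a position $x$. The items are to be sorted by $T[x\dd x+\mu)$, with ties broken by a fixed rule. A \emph{slice} is the set of items between two given bounds in this order. The caller provides a way to \emph{pack} a slice \emph{at precision $d$}, given its items in stream order, and to \emph{list} them again in that order.

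\begin{lemma}\label{lem:sort}
Let $d_0\in[0,R]$ and $|V|\le q$, where $s\le q=\cO((d_0+1)k/2^{d_0})$. Suppose that:
\begin{enumerate}
\item[(i)] any $\cO(s)$ positions can be resolved up to $\mu$ in $\cO(t)$ time per position;
\item[(ii)] for $d\in[d_0,d_0+R]$, the value $\ell=\min\{\lcp(x,y),\mu\}$ can be computed in $\cO(u_d)$ time from $x$, $y$ and the \emph{hint} $\lfloor\min\{\ell,M_d\}/u_d\rfloor$.
\end{enumerate}
Then $V$ can be output in sorted order in $\cO(qt)$ time and $\cO(s)$ words, apart from packing and listing. For each $d\in[d_0,d_0+R]$, the procedure packs at most $2^{d-d_0}$ disjoint slices at precision $d$, each with $\cO((d+1)k/2^d)$ items. It lists each of them $\cO(1)$ times, and it stores at most one slice per precision at any time.
\end{lemma}
\begin{proof}
Pack $V$ at precision $d_0$. List it in at most $\lambda$ batches of at most $\lceil q/\lambda\rceil=\cO(s)$ items. Sort each batch by (i), and keep every $\lceil q/\lambda^2\rceil$-th item as a sample. There are at most $\lambda^2\le s$ samples. Resolve them, and take those of ranks $\lambda,2\lambda,\ldots,(\lambda-1)\lambda$, as far as they exist, as \emph{splitters}. The splitters cut $V$ into at most $\lambda$ \emph{groups}. A group contains at most $\lambda$ samples, and hence at most $2\lambda\lceil q/\lambda^2\rceil\le4q/\lambda=\cO(s)$ items. If there is only one group, sort it by (i).

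Otherwise, for an item at $x$, let $z(x)$ be the splitter found by Lemma~\ref{lem:blind}, and let $\ell(x)=\min\{\lcp(x,z(x)),\mu\}$. Finding $z(x)$ takes $\cO(\lambda)$ time, and so does finding the group of the item once $\ell(x)$ is known.

Traverse, from left to right, a complete binary tree of height $R$ whose leaves are the groups, skipping empty nodes. A node at depth $d-d_0$ holds the union of its groups, packed at precision $d$, and the hints for the values $\ell(x)$ at precision $d$. At the root we compute the hints by (i). To enter a child, list the current slice and recover $\ell(x)$ for each item by (ii). If the group of the item is below the child, pass the item on for packing and write its next hint. By~\eqref{eq:u}, this takes $\cO(u_d)$ time per item. At a leaf, list the items into memory, sort them by (i), and output them.

The time is $\cO(qt+q\sum_du_d)=\cO(qt)$. A node at precision $d$ has at most $4q/2^{d-d_0}=\cO((d+1)k/2^d)$ items. A hint has $\cO(d+1)$ bits, because $M_d/u_d=256\cdot4^d$. So the hints on the current path take $\cO(k)$ bits, which is $\cO(s)$ words.
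\end{proof}

\subsection{Analysis}

\begin{theorem}\label{thm:main}
Let $T$ be a string of length $n$, let $A$ list $b$ positions in increasing order, and let $s\in[\log^2n,n]$. The arrays \SSA and \SLCP can be written from left to right in $\cO(n+bn/(s\Lambda(s)))$ expected time using $\cO(s)$ words, correctly with high probability. If $b=\cO(s\Lambda(s))$ or $b\le\sqrt{n/\log n}$, then $A$ may be in any order.
\end{theorem}
\begin{proof}
The claimed time is $\cO(n+bt)$. By Lemma~\ref{lem:visit}, it suffices to implement \textsc{Report} in $\cO(s)$ words and $\cO(n)$ time per call, plus $\cO(bt)$ time over all calls. We begin by scanning the range. The reported ranges are disjoint, so the charges of these scans total $\cO(bt)$. If $\lambda=1$, we store the $\cO(s)$ members and apply Lemma~\ref{lem:known}(a).

If $\lambda\ge2$, we feed the members to Lemma~\ref{lem:sort} with $\mu=\infty$, $d_0=0$ and $q=\Theta(k)$, so that $qt=\cO(n)$. Condition (i) is Lemma~\ref{lem:index}(a). For (ii), a hint smaller than $M_d/u_d$ locates the first mismatch within $u_d$ letters. For the remaining hint value we use Lemma~\ref{lem:index}(b).

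\emph{Packing.} A slice is bounded by two positions $X\prec Y$, each a splitter or an end of the range. To pack it at precision $d$, apply Lemma~\ref{lem:window} to $X$, $Y$ and $u_d$. Gap-code the windows of width $u_d$ that meet the slice. For each of them, store $\cO(1)$ bits saying which classes contain an item of the slice. By the lemma, the items in such a window are exactly the positions of $\cB$ in those classes. To list the slice, locate each stored window in $A$ by binary search, and classify its positions of $\cB$ again.

\emph{Time.} By~\eqref{eq:u}, packing and listing cost $\cO(u_d)$ per item, plus $\cO(t)$ per slice, plus the charges. The first two terms sum to $\cO(kt+\lambda t)=\cO(n)$ per call. Over the whole run, the slices at precision $d$ have ranges with disjoint interiors, so their charges total $\cO(bu_d)$. The sum over $d$ is $\cO(bt)$.

\emph{Space.} There are $\cO(k2^d)$ windows of width $u_d$. A packed slice therefore takes $\cO((d+1)^2k/2^d)$ bits, and the sum over $d$ is $\cO(k)$ bits.

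\emph{Unsorted input.} If $b=\cO(k)$, we skip \textsc{Visit} and apply Lemma~\ref{lem:known}(a) or Lemma~\ref{lem:sort} to all of $A$. A slice is then packed by gap-coding its indices in $A$. If $b\le\sqrt{n/\log n}$, then every scan, packing and listing can enumerate $\cB$ in increasing order by repeated minimum search, in $\cO(b^2)$ time. This adds $\cO(\lambda b^2)=\cO(n)$ time per call.
\end{proof}

\begin{corollary}\label{cor:linear}
For $b$ positions given in any order, \SSA and \SLCP can be computed, correctly with high probability, in $\cO(n)$ expected time using $\cO(b/\Lambda(b)+\log^2n)$ words.
\end{corollary}
\begin{proof}
The function $\Lambda(s)$ is decreasing and $s\Lambda(s)$ is increasing. Hence $s\Lambda(s)\ge b$ for all $s\ge b/\Lambda(b)$.
\end{proof}

\section{The Index}\label{sec:index}

In this section $\lambda\ge2$, and we prove Lemma~\ref{lem:index}.

\paragraph{Main Idea.}
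As with synchronizing and partitioning sets~\cite{KK19,BGP20}, suffixes with a long common prefix are moved forward to consistently chosen \emph{anchors}. With $\cO(s)$ words we can store anchors at distance about $L_R=\lambda t$, which gives queries that are $\lambda$ times too slow. We therefore add levels $r=0,\ldots,R-1$, whose anchors are at distance about $L_r$ and are stored in only a few bits each. Level $r$ extends a comparison from length $M_r$ to length $M_{r+1}$ while reading just $\cO(u_r)$ letters.

\subsection{Computing and Encoding the Boundaries}

We use the restricted recompression of Kociumaka et al.~\cite{KRRW24}, a variant of the technique of Je\.z~\cite{Jez16}. We include proofs because we need a third-moment bound.

A fragment $F$ of the padded string is cut into \emph{phrases}, initially single letters. A \emph{boundary} $y$ separates positions $y-1$ and $y$. For each \emph{threshold} $w=1,2,4,\ldots,L_R$ we perform nine rounds, in which a phrase is \emph{short} if its length is at most $w$. A round has two steps.
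\begin{enumerate}
\item Simultaneously remove all boundaries between two equal short phrases.
\item Color each phrase $0$ or $1$. Remove all boundaries that have a short phrase of color $0$ on the left and a short phrase of color $1$ on the right.
\end{enumerate}
Phrases are identified by their lengths and Karp-Rabin fingerprints~\cite{KR87}. Each round draws its own pairwise independent function from these identifiers to colors, and the same functions are used for every $F$. We condition on the high-probability event that distinct substrings of $T[-40n\dd42n]$ have distinct identifiers. Let $\cP(w)$ be the set of boundaries left after threshold $w$ when $F=T[-40n\dd42n]$.

All steps can run together as a left-to-right pipeline with $\cO(1)$ words per step, and hence $\cO(\log n)$ words in total. The time is proportional to the total number of phrases over all steps, which we call the \emph{cost} of the parse. We write $\|N\|=(\E N^3)^{1/3}$.

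\begin{lemma}\label{lem:parse}
\begin{enumerate}
\item[(a)] At any moment up to the end of threshold $w$, whether $y$ is a boundary depends only on the string $T[y-36w\dd y+36w)$, provided this fragment lies in $F$.
\item[(b)] The number $N$ of boundaries in a fixed interval $I$ after threshold $w$ satisfies $\|N\|=\cO(1+|I|/w)$.
\item[(c)] Let a phrase of $\cP(L)$ longer than $100L$ end at the boundary $y$. Then it lies in $T[1\dd n]$, its shortest period $p$ is at most $L$, and $y-p\in\cP(u)$ for every power of two $u<p$. The least $e\ge y$ with $T[e]\ne T[e-p]$ is smaller than $y+36L$. The pipeline can report $p$ together with the phrase.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A step with threshold $v$ decides about $y$ from the boundaries and letters within distance $v$. These distances sum to at most $18(1+2+\cdots+w)<36w$.

(b) As long as both ends of a fragment are boundaries, its interior evolves in a way that depends only on its letters. So two adjacent short phrases are distinct after Step~1. Indeed, if they were equal, both would have consisted of copies of the same short phrase before the step, and the boundary between them would have been removed.

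Thus all but $\cO(1+|I|/w)$ boundaries in $I$ separate distinct short phrases, and Step~2 removes each such boundary with probability $1/4$. If there are $N_1$ of them and $N_2$ survive, then, given the past, $\E N_2^3\le N_1^2\,\E N_2=\frac34N_1^3$. By the triangle inequality, nine rounds multiply $\|N\|$ by at most $(3/4)^3<1/2$ and add $\cO(1+|I|/w)$. The claim follows by induction on the threshold.

(c) Step~2 creates phrases of length at most $2L$. So the phrase was created by Step~1 from copies of a phrase of some length $p\le L$, and the pipeline can record this length. The phrase contains no padding letter, as those are distinct. The threshold at that moment was at least $p$, so $y-p\in\cP(u)$ for $u<p$. Some boundary $z$ between two copies has $T[z-36L\dd z+37L)$ inside the phrase. If the phrase had a period $p'<p$, then by (a) $z+p'$ would have been a boundary at that moment too, which it was not. Finally, $e\ge y+36L$ would imply $y-p\in\cP(L)$ by (a), but $y-p$ is inside the phrase.
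\end{proof}

\paragraph{Codes.}
Let $W$ be a window of width $w\le t$ that meets $[1,n+1]$. By (a), we can compute $\cP(w)\cap W$ by parsing $W$, extended by $36w$ letters on each side, up to threshold $w$. Define $\load(W)$ as the cost of this parse divided by $w$, plus $|\cP(w)\cap W|$. Summing (b) over the thresholds gives $\|\load(W)\|=\cO(1)$.

Let $d\le2R$ and $y\in\cP(u_d)\cap[1,n+1]$. Let $j=j_d(y)\ge0$ be least such that the window $W\ni y$ of width $w=u_d/2^j$ has $\load(W)\le2^j$ or $w=1$. Call $W$ the \emph{home} of $y$. For fixed $d$, any two homes are equal or disjoint. The \emph{code} of $y$ at precision $d$ consists of $j$, the location of $W$ inside its window of width $u_d$, and the rank of $y$ in $\cP(w)\cap W$. It has $\cO(j+1)$ bits.

From the code and the window of width $u_d$, one parse of $W$ recovers $y$ in $\cO(2^jw)=\cO(u_d)$ time in the worst case. (If $w=1$, no parse is needed.) Conversely, we compute the code from $y$ in $\cO((j+1)u_d)$ time, by trying $j=0,1,\ldots$ and abandoning a parse as soon as its cost exceeds $u_d$.

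Let $\Xi_d=\sum_y\max\{0,j_d(y)-2d\}$. There are $\cO(k2^{d+j})$ windows of width $u_d/2^j$. In each of them, the expected number of $y$ with $j_d(y)>j$ is at most
\[
\E\big[\load(W)\cdot\mathbf 1[\load(W)>2^j]\big]\le4^{-j}\,\E\,\load(W)^3=\cO(4^{-j}).
\]
Summing over $j\ge2d$ gives $\E\,\Xi_d=\cO(k/2^d)$.

Write $m_r=|\cP(L_r)\cap[1,n+1]|$. Call the random choices \emph{good} if the parse of $T[-40n\dd42n]$ costs at most $Cn$ and
\begin{equation}\label{eq:good}
\sum_{d\le2R}\Xi_d\le Ck,\qquad m_R\le Cs,\qquad m_r\le C(r+1)k/2^r\quad\text{for all }r<R .
\end{equation}
By (b), the last bound fails for a given $r$ with probability $\cO((C(r+1))^{-3})$. Markov's inequality handles the other conditions. So for a large constant $C$ the choices are good with probability at least $1/2$.

\subsection{Anchors}

Fix a level $r\le R$ and let $L=L_r$. Every $y\in\cP(L)\cap[1,n+1]$ gives a \emph{boundary anchor} at position $y$. If the phrase ending at $y$ is longer than $100L$, then $y$ also gives a \emph{break anchor} at the position $e$ of Lemma~\ref{lem:parse}(c). We represent a break anchor by the triple $(y,p,e)$. With good choices, level $r<R$ has at most $q_r=2C(r+1)k/2^r$ anchors.

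For $x\in[1,n-M_r+1]$, let $y$ be the least element of $\cP(L)$ with $y\ge x+36L$. If $y\le x+220L$, let $a_r(x)$ be the boundary anchor of $y$. Otherwise the phrase ending at $y$ is longer than $100L$, and we let $a_r(x)$ be the break anchor of $y$.

\begin{lemma}\label{lem:anchor}
Let $x\ne x'$ and $\lcp(x,x')\ge M_r$. Put $\delta=a_r(x)-x$ and $\delta'=a_r(x')-x'$. If $\delta\ne\delta'$, then $\lcp(x,x')=\min\{\delta,\delta'\}$. Otherwise $\lcp(x,x')=\delta+\lcp(a_r(x),a_r(x'))$.
\end{lemma}
\begin{proof}
The common prefix contains no padding letter, so both anchors are defined. By Lemma~\ref{lem:parse}(a), the boundaries at offsets $36L,\ldots,220L$ are the same for $x$ and $x'$. If there is one, then $\delta=\delta'<M_r$ and we are done. Otherwise both phrases contain the common string $T[x+36L\dd x+220L)$, so they have the same shortest period. Then $\delta$ and $\delta'$ are the offsets at which this period first breaks in the two suffixes. The suffixes agree before the smaller offset, and they differ there if $\delta\ne\delta'$.
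\end{proof}

\begin{lemma}\label{lem:pack}
Let $r\le d\le2R$. A set of $\cO((d+1)k/2^d)$ anchors of level $r$, given in order of $y$, can be packed in $\cO((d+1)^2k/2^d+\Xi_d)$ bits and listed in $\cO(u_d)$ time per anchor. Packing disjoint sets with $q$ anchors in total takes $\cO(u_d((d+1)q+\Xi_d))$ time. If all anchors of level $r$ are packed with $d=r$, then $a_r(x)$ and its index in the list can be found in $\cO(u_r)$ time.
\end{lemma}
\begin{proof}
The record of an anchor holds its kind, the gap-coded window of width $u_d$ containing $y$, and the code of $y$. For a break anchor it also holds $\lfloor(e-y)/u_d\rfloor$ and a bit saying whether $p\le u_d$. If $p>u_d$, then $y-p\in\cP(u_d)$, and we add the code of $y-p$ and the location of its window relative to that of $y$. Since $L/u_d\le4^d$, the relative quantities take $\cO(d+1)$ bits. Each code is used at most twice, so the bounds on size and packing time follow.

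To list a record, first decode $y$. For a break anchor, obtain $p$ by decoding $y-p$ or, if $p\le u_d$, as the shortest period of $T[y-2u_d\dd y)$. Then find $e$ by at most $u_d$ letter comparisons.

For the last claim, store explicitly the address and the value $y$ of every $\lceil\log n\rceil$-th record. Let $z=x+36L$. Binary search and a walk over $\cO(\log n)$ records bring us to the first home in the list that is not entirely to the left of $z$. One parse decodes the values $y$ of all its records, of which there are at most $2u_r$. The least $y\ge z$ is among them or in the next record. By~\eqref{eq:u}, the time is $\cO(u_r)$.
\end{proof}

\subsection{Comparing Anchors by Reading Few Letters}

Let $r<R$. The \emph{label} of a level-$r$ anchor at position $a$ is $T[a\dd a+M_{r+1})$. The next structure is a string B-tree~\cite{FG99} on a sample of the labels, in which each anchor remembers roughly where the comparisons of its own search end.

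\begin{lemma}\label{lem:dict}
Suppose that the at most $q_r$ anchors of level $r$ are packed at precision $r$ and are also supplied once in order of their labels. Suppose that $\cO(s)$ positions can be resolved up to $M_{r+1}$ in $\cO(t)$ time per position. Then in $\cO(q_rt)$ time and $\cO(s)$ words we can build a \emph{dictionary} of $\cO((r+1)q_r/\lambda)$ words that resolves any $\cO(s)$ anchors, given with their indices, up to $M_{r+1}$ in $\cO(u_r)$ time per anchor.
\end{lemma}
\begin{proof}
\emph{Keys and marks.} Take as \emph{keys} every $\lambda$-th distinct label, starting with the smallest, and also the largest label. Store their positions, resolved up to $M_{r+1}$, in $\cO(q_r/\lambda)=\cO(s)$ words. The \emph{bucket} of a key consists of the at most $\lambda$ distinct labels from that key up to, but excluding, the next key.

Cut the offsets $[0,M_{r+1})$ into $512\cdot4^r\lambda$ pieces of length $u_r/\lambda$. For each bucket, \emph{mark} the pieces that contain the first mismatch of two consecutive labels of the bucket. There are fewer than $\lambda$ marks, and we gap-code them in a slot of $\cO((r+1)\lambda)$ bits. The first mismatch of \emph{any} two distinct labels of the bucket lies in a marked piece, and the marked pieces contain at most $u_r$ letters. Keys and marks are computed from the sorted stream by resolving consecutive pairs.

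\emph{Finding the bucket.} To locate a label, maintain two keys that enclose it, initially the smallest and the largest. In one step, choose at most $2^\lambda+1$ evenly spaced keys of the current interval, including both ends. Apply Lemma~\ref{lem:blind}, and compute the LCP of the label with the key found. This compares the label with all chosen keys, and we continue between two consecutive chosen keys that enclose it. After $K=\lceil\log(n+1)/\lambda\rceil$ steps we know the bucket, and the LCP of the label with the keys on both sides.

Let $\ell_1,\ldots,\ell_K$ be the LCP values computed in these steps. Each $\ell_i$ is attained by one of the two keys that are kept, so $\ell_1\le\cdots\le\ell_K\le M_{r+1}$. With $g=\lceil u_r/K\rceil$, we store the numbers $\lfloor\ell_i/g\rfloor$ for every anchor. They are nondecreasing and at most $512\cdot4^rK$, so they fit in a slot of $\cO((r+1)K)$ bits. In total this is $\cO((r+1)q_r/\lambda)$ words. Given these numbers, each $\ell_i$ is found by at most $g$ letter comparisons. By~\eqref{eq:u}, the search takes $\cO(K(2^\lambda+g))=\cO(u_r)$ time.

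To compute the stored numbers, list the anchors in batches of $s$, resolve each batch together with all keys, and run the searches. This takes $\cO(st)$ time per batch and $\cO(q_rt)$ time in total.

\emph{Resolving a set.} Find the bucket of each anchor and sort by buckets. Within a bucket, sort the restrictions of the labels to the marked pieces by multikey quicksort. Comparing the restrictions of neighbors gives their LCP values. For neighbors in different buckets, the LCP is the minimum of three known values: from the smaller label to the next key, from that key to the key of the larger label, and from there to the larger label. All this takes $\cO(u_r+\log n)=\cO(u_r)$ time per anchor.
\end{proof}

\subsection{Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:index}]
For $r<R$, level $r$ of the index consists of its anchors, packed at precision $r$, and their dictionary. Level $R$ consists of its $\cO(s)$ anchors, stored explicitly and resolved up to $\infty$. At that level $a_R(x)$ is found by binary search.

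\emph{Queries.} Multikey quicksort resolves $Q$ up to $M_0$ in $\cO(t)$ time per position. Suppose that $Q$ is resolved up to $M_r$. Compute $a_r(x)$ for all $x\in Q$ for which it is defined, and resolve these anchors using level $r$. By Lemma~\ref{lem:anchor}, we can now evaluate $\min\{\lcp(x,x'),M_{r+1}\}$ in constant time for $x,x'\in Q$, or $\lcp(x,x')$ itself if $r=R$. So $Q$ can be resolved up to $M_{r+1}$, or up to $\infty$ if $r=R$, in $\cO(u_r+\log n)=\cO(u_r)$ further time per position. Summing over $r$ gives (a). Starting from level $d$ with $Q=\{x,y\}$ gives (b). Note that the levels below $r$ suffice to resolve up to $M_r$.

\emph{Construction.} Assume first that the choices are good. Run the pipeline on the whole string. For each $r$, write the records of level $r$ as their boundaries appear, leaving out the information about $e$. A preliminary run determines the lengths of these lists. Then complete the levels in the order $r=0,\ldots,R$.

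For a break anchor we have $e=y+\lcp(y-p,y)$, and this LCP is less than $M_r$. So the lower levels give $e$ in $\cO(t)$ time. If $r=R$, we finish by Lemma~\ref{lem:known}(a).

If $r<R$, we can resolve a set $Q$ up to $M_{r+1}=2M_r$ in $\cO(t)$ time per position, by resolving $Q\cup(Q+M_r)$ up to $M_r$. Apply Lemma~\ref{lem:sort} to the anchors with $\mu=M_{r+1}$, $d_0=r+1$ and $q=q_r$, packing the slices by Lemma~\ref{lem:pack}. All precisions used are at most $2R$. Condition (ii) holds because $\mu\le M_d$, so a hint always locates $\ell$ within $u_d$ letters. Feed the sorted stream to Lemma~\ref{lem:dict}.

\emph{Time.} By~\eqref{eq:good}, the construction takes time
\[
\cO\Big(n+\sum_{r<R}q_rt+\sum_{r<R}\ \sum_{d=r}^{2R}u_d\big((d+1)q_r+\Xi_d\big)\Big)=\cO(n+kt)=\cO(n).
\]

\emph{Space.} At any time, $\cO(1)$ packed sets are stored per precision. They take $\cO(\sum_d((d+1)^2k/2^d+\Xi_d))=\cO(k)$ bits. The dictionaries take $\cO(\sum_r(r+1)q_r/\lambda)=\cO(s)$ words, and all other working space is $\cO(s)$ words.

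Finally, if a level has too many anchors, or the construction exceeds these time or space bounds, we restart with fresh random choices. The expected number of attempts is constant. The correctness and the query times of a completed index do not depend on the values $\Xi_d$. It can be wrong only through a fingerprint collision or an error in Lemma~\ref{lem:known}(a).
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\paragraph{Main Idea.}
We follow the method of Borodin and Cook~\cite{BC82}: from any one memory state, a short computation is unlikely to produce much correct output. Our strings hide single letters in long uniform stretches. The same hidden letters affect many parts of \SSA, so an algorithm that cannot remember them has to find them again and again.

Consider a randomized algorithm that uses $\cO(s)$ words and is correct with probability at least $2/3$ on every input. We count its \emph{probes} of $T$. It suffices to fix $\cB$ and give a distribution on $T$ such that, for every fixing of the coins, the run is wrong or long with probability at least $2/5$. Runs of more than $n^3$ steps count as long. A \emph{configuration}, including the step counter, then fits in $S=\Theta(s\log n)$ bits, where we take $S\ge\log n$. Since the output cannot be read, the probes and writes that follow a given configuration are described by a decision tree.

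Our random strings are fixed outside $N$ disjoint \emph{chunks} of width $w$. The chunks are independent. Each is filled with a background letter, except that it may hold a different letter, its \emph{needle}, in a uniformly random cell. A chunk is \emph{open} if fewer than $w/2$ of its cells have been probed and no needle has been seen in it. Conditioned on a leaf of a decision tree, the chunks remain independent.

\begin{lemma}\label{lem:needle}
A decision tree of depth at most $Nw/64$ leaves at least $N/2$ chunks open, except with probability at most $2^{-N/5}$. If $w=1$, it always does.
\end{lemma}
\begin{proof}
At most $N/32$ chunks receive $w/2$ or more probes, which settles the case $w=1$. A probe of an open chunk finds a needle with conditional probability at most $2/w$. So the number $H$ of such finds satisfies $\E2^H\le(1+2/w)^{Nw/64}\le e^{N/32}$. Hence $\Pr[H\ge N/4]\le e^{N/32}2^{-N/4}\le2^{-N/5}$.
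\end{proof}

A bound of $\Omega(n)$ holds for every $b\ge2$ and every order of writing. Fill $T$ with the letter $2$, and put a random letter from $\{1,3\}$ in a random cell among the last $\lceil n/2\rceil$. This letter decides the order of the suffixes at $1$ and $2$, and $n/20$ probes find it with probability at most $1/10$.

\begin{theorem}\label{thm:lower}
Let $2\le b\le n$ and $s\ge1$. Every algorithm that uses $\cO(s)$ words, writes \SSA from left to right, and is correct with probability at least $2/3$ takes $\Omega(n+bn/(s\Lambda(s)))$ expected time on some input with increasing $A$.
\end{theorem}
\begin{proof}
We use $m$ \emph{bodies}, each made of $K$ chunks of width $w$, so $N=mK$. The background letter is $1$. Every chunk has a needle, drawn uniformly from $[2,v+1]$.
\begin{description}
\item[Case (a): $S\le n/2^{17}$.] Take $v=1$, $w=\lfloor n/(100S)\rfloor\ge2^{10}$, $K=\max\{1,\lfloor\log S/(2\log w)\rfloor\}$ and $m=\lceil20S/K\rceil$. Then $20S\le N\le21S$ and $K=\Theta(\log n/\Lambda(s))$.
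\item[Case (b): $S>n/2^{17}$.] Take $w=1$ and $\log v=6+\lceil64S/n\rceil$. If $\log v>\frac14\log n$, then $s=\Omega(n)$ and the claim is just $\Omega(n)$. Otherwise take $K=\lfloor\log n/(2\log v)\rfloor\ge2$ and $m=\lfloor n/(2K)\rfloor$. Then $N\ge n/4$.
\end{description}
In both cases $m=\Theta(s\Lambda(s))$ and $n/10\le Nw\le n/2$. Moreover, if $K\ge2$, then the number $(wv)^K$ of possible bodies is at most $m$.

We may assume $b\ge4m$, as otherwise the claim is $\Omega(n)$. Put $h=\lfloor b/(2m)\rfloor$. Precede each body by a \emph{header} of $h$ copies of the letter $v+2$, concatenate the results, and fill up to length $n$ with $1$'s. Let $\cB$ consist of all header positions and any $b-hm$ other positions. The other positions come first in \SSA. They are followed by $h$ \emph{columns} of $m$ entries each, where column $i$ holds the suffixes that start with exactly $i$ header letters. Every column reveals a permutation that sorts the bodies.

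We claim that a decision tree of depth at most $Nw/64$ outputs such a permutation with probability at most $2\cdot2^{-4S}$. By Lemma~\ref{lem:needle}, it suffices to prove the bound $2^{-4S}$ conditioned on a leaf with at least $N/2$ open chunks.

Suppose $K\ge2$. The conditional distribution is uniform on at least $(wv/2)^{N/2}$ strings. A fixed permutation sorts at most $\binom{2m}{m}\le2^N$ tuples of bodies. So the probability is at most $(8/(wv))^{N/2}$. In Case~(a) this is at most $2^{-N}\le2^{-4S}$. In Case~(b) it is at most $v^{-N/4}\le2^{-4S}$.

Suppose $K=1$, which happens only in Case~(a). There are $m'\ge10S$ open chunks, and the needle of each is uniform on at least $w/2$ cells. The probability that these needles are weakly ordered in a prescribed way is at most
\[
\binom{w+m'}{m'}\Big(\frac2w\Big)^{m'}\le\Big(\frac{2e}{m'}+\frac{2e}{w}\Big)^{m'}\le2^{-4S}.
\]
This proves the claim.

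Take a union bound over the $2^S$ configurations and the $h\le2^S$ columns. With probability $1-o(1)$, no column can be written correctly within $Nw/64$ probes, from any configuration. A correct run then makes $\Omega(hn)=\Omega(bn/m)$ probes.
\end{proof}

Theorem~\ref{thm:lower} shows that linear time requires $s\Lambda(s)=\Omega(b)$, that is, $s=\Omega(b/\Lambda(b))$. So Corollary~\ref{cor:linear} is optimal for left-to-right output, up to its additive term $\log^2n$.

\paragraph{Arbitrary Order of Writing.}
An algorithm that chooses the order of writing could fill all columns at once. To prevent this, we make the ranks of the suffixes behave like the symbols of an error-correcting code.

\begin{lemma}\label{lem:code}
For all $m$ and $q$ there are $j_1,\ldots,j_q\in[1,m]$ and $\kappa=\cO(m)$ with the following property. Let $P_i(z)=z_{j_1}+\cdots+z_{j_i}$ for $z\in\{0,1\}^m$. If $\kappa$ of the functions $P_i$ are constant on a set $Z\subseteq\{0,1\}^m$, then $|Z|\le2^{8+0.21m}$.
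\end{lemma}
\begin{proof}
Call $(z^0,z^1,z^2,z^3)$ \emph{spread} if, for $a=1,2,3$, the vector $z^a$ is at Hamming distance more than $m/32$ from every vector obtained by applying one Boolean function coordinatewise to $z^0,\ldots,z^{a-1}$. There are at most $2^8$ such vectors, and a ball of radius $m/32$ has at most $2^{0.21m}$ elements. So every set larger than $2^{8+0.21m}$ contains a spread tuple.

Fix a spread tuple and choose the $j_i$ independently and uniformly. Then $(P_i(z^a)-P_i(z^0))_{a=1,2,3}$ is a random walk in $\mathbb Z^3$. For each $a$, apply the definition to the function that predicts $z^a$ by majority. It yields a pattern of $z^0,\ldots,z^{a-1}$ on which $z^a$ takes each of its two values on at least $m/(32\cdot2^a)$ coordinates. Extend both possibilities by their most frequent pattern on the remaining vectors. This gives two step values, each of probability at least $2^{-8}$, whose difference is $0$ in the coordinates before $a$ and $\pm1$ in coordinate $a$. The three differences are linearly independent.

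We can therefore generate a step as a mixture in which, for each $a$, with probability $2^{-9}$ a fair coin chooses between the two values of pair $a$. Condition on all choices in the first $i$ steps except these coins. The walk is then at the origin for at most one triple of head counts. Except with probability $2^{-\Omega(i)}$, each pair is used $\Omega(i)$ times. So the walk is at the origin at time $i$ with probability $\cO(i^{-3/2})$, with an absolute constant.

The expected number of returns of the infinite walk is thus bounded by an absolute constant, and its return probability is at most an absolute constant $\gamma<1$. Choose $\kappa=\cO(m)$ with $\gamma^\kappa<2^{-4m}$. By a union bound, there is a sequence $j_1,\ldots,j_q$ for which no spread tuple has $\kappa$ returns. This sequence has the required property.
\end{proof}

\begin{theorem}\label{thm:anyorder}
If $bs\log n\le n$ or $b\le\sqrt n$, then the bound of Theorem~\ref{thm:lower} also holds for algorithms that write each cell of \SSA once, in any order.
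\end{theorem}
\begin{proof}
If $s\log n>b$, then $b\le\sqrt n$ under either hypothesis, so $s\Lambda(s)\ge b/2$ and the claim is $\Omega(n)$. Otherwise $bs\log n\le n$ under either hypothesis. Then $S=\cO(\sqrt n)$ and $\Lambda(s)=\Theta(\log n)$, and we have to prove the bound $\Omega(bn/S)$.

Let $m=40S$, $w=\lfloor n/(6m)\rfloor$ and $q=\min\{b,w\}=\Omega(b)$. The string consists of $m$ blocks followed by $1$'s. A block consists of $3w-1$ letters $2$ and a final letter $3$. The $w$ cells before the $3$ form a chunk, which holds the needle $1$ with probability $1/2$. Let $z_j=1$ if block $j$ has no needle, and $z_j=0$ otherwise.

Take $j_1,\ldots,j_q$ from Lemma~\ref{lem:code}. Let $x_i$ be the position $w+i$ cells before the final letter of block $j_i$. The set $\cB$ consists of $x_1,\ldots,x_q$ and $b-q$ positions among the trailing $1$'s. The suffixes $x_i$ with $z_{j_i}=1$ are larger than all other chosen suffixes, and they decrease with $i$. Such an $x_i$ therefore belongs in cell $b+1-P_i(z)$. We say that writing $x_i$ into a cell $c$ among the last $\lfloor q/2\rfloor$ cells \emph{asserts} that $P_i(z)=b+1-c$. By symmetry, $P_q(z)\ge q/2$ with probability at least $1/2$. In that event, a correct run makes $\lfloor q/2\rfloor$ assertions, all true and with distinct $i$.

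Cut the run into stages of $\lfloor mw/64\rfloor=\Omega(n)$ probes, and fix the starting configuration of a stage. At a leaf with at least $m/2$ open chunks, each bit $z_j$ of an open chunk takes either value with conditional probability at most $2/3$. By Lemma~\ref{lem:code}, the conditional probability that the first $\kappa$ assertions of the stage are true and have distinct $i$ is at most
\[
2^{8+0.21m}(2/3)^{m/2}\le2^{8-0.08m}\le2^{8-3S}.
\]
Add the probability $2^{-8S}$ from Lemma~\ref{lem:needle}, and take a union bound over the $2^S$ configurations. With probability at least $1/2-o(1)$, the run is wrong or has at least $\lfloor q/2\rfloor/\kappa=\Omega(b/S)$ stages. All stages but the last make $\Omega(n)$ probes. Together with the bound $\Omega(n)$, this gives $\Omega(n+bn/S)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ALPV} L.~A.~K. Ayad, G.~Loukides, S.~P. Pissis, and H.~Verbeek. Sparse suffix and LCP array: Simple, direct, small, and fast. arXiv:2310.09023, 2023.

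\bibitem{Bea91} P.~Beame. A general sequential time-space tradeoff for finding unique elements. \emph{SIAM J. Comput.}, 20(2), 1991.

\bibitem{BF00} M.~A. Bender and M.~Farach-Colton. The LCA problem revisited. In \emph{LATIN}, 2000.

\bibitem{BS97} J.~L. Bentley and R.~Sedgewick. Fast algorithms for sorting and searching strings. In \emph{SODA}, 1997.

\bibitem{BFG16} P.~Bille, J.~Fischer, I.~L. G{\o}rtz, T.~Kopelowitz, B.~Sach, and H.~W. Vildh{\o}j. Sparse text indexing in small space. \emph{ACM Trans. Algorithms}, 12(3), 2016.

\bibitem{BGP20} O.~Birenzwige, S.~Golan, and E.~Porat. Locally consistent parsing for text indexing in small space. In \emph{SODA}, 2020.

\bibitem{BC82} A.~Borodin and S.~Cook. A time-space tradeoff for sorting on a general sequential model of computation. \emph{SIAM J. Comput.}, 11(2), 1982.

\bibitem{CP91} M.~Crochemore and D.~Perrin. Two-way string-matching. \emph{J. ACM}, 38(3), 1991.

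\bibitem{FG99} P.~Ferragina and R.~Grossi. The string B-tree: A new data structure for string search in external memory and its applications. \emph{J. ACM}, 46(2), 1999.

\bibitem{FW65} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.}, 16(1), 1965.

\bibitem{FIK20} J.~Fischer, T.~I, and D.~K\"oppl. Deterministic sparse suffix sorting in the restore model. \emph{ACM Trans. Algorithms}, 16(4), 2020.

\bibitem{GK17} P.~Gawrychowski and T.~Kociumaka. Sparse suffix tree construction in optimal time and space. In \emph{SODA}, 2017.

\bibitem{IKK14} T.~I, J.~K\"arkk\"ainen, and D.~Kempa. Faster sparse suffix sorting. In \emph{STACS}, 2014.

\bibitem{Jez16} A.~Je\.z. Recompression: A simple and powerful technique for word equations. \emph{J. ACM}, 63(1), 2016.

\bibitem{Kar07} J.~K\"arkk\"ainen. Fast BWT in small space by blockwise suffix sorting. \emph{Theor. Comput. Sci.}, 387(3), 2007.

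\bibitem{KKP14} J.~K\"arkk\"ainen, D.~Kempa, and S.~J. Puglisi. String range matching. In \emph{CPM}, 2014.

\bibitem{KSB06} J.~K\"arkk\"ainen, P.~Sanders, and S.~Burkhardt. Linear work suffix array construction. \emph{J. ACM}, 53(6), 2006.

\bibitem{KU96} J.~K\"arkk\"ainen and E.~Ukkonen. Sparse suffix trees. In \emph{COCOON}, 1996.

\bibitem{KR87} R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Dev.}, 31(2), 1987.

\bibitem{KK19} D.~Kempa and T.~Kociumaka. String synchronizing sets: Sublinear-time BWT construction and optimal LCE data structure. In \emph{STOC}, 2019.

\bibitem{KRRW24} T.~Kociumaka, J.~Radoszewski, W.~Rytter, and T.~Wale\'n. Internal pattern matching queries in a text and applications. \emph{SIAM J. Comput.}, 53(5), 2024.

\bibitem{KS24} D.~Kosolobov and N.~Sivukhin. Construction of sparse suffix trees and LCE indexes in optimal time and space. In \emph{CPM}, 2024. arXiv:2105.03782.

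\bibitem{LLH} Z.~Li, J.~Li, and H.~Huo. Optimal in-place suffix sorting. arXiv:1610.08305, 2016.

\bibitem{PR98} J.~Pagter and T.~Rauhe. Optimal time-space trade-offs for sorting. In \emph{FOCS}, 1998.

\bibitem{Pre21} N.~Prezza. Optimal substring equality queries with applications to sparse text indexing. \emph{ACM Trans. Algorithms}, 17(1), 2021.

\end{thebibliography}

\end{document}
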